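# A short proof of the volume estimate for pseudo-Anosov iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brock–Bromberg and Kojima–McShane proved, using geometric inflexibility, that the convex core of $Q(\psi^{-n}X,\psi^nX)$ has volume $2n\operatorname{vol}(M_\psi)+O(1)$ when $\psi$ is a pseudo-Anosov map of a closed surface. We give a direct proof with an explicit error term. It rests on one Cauchy–Schwarz estimate for barycenters, proved here in full, and uses no deformation theory, no limits of Kleinian groups and no curve complex. The proof extends to all punctured surfaces of finite type.

## 1. Introduction

Let $S$ be a closed oriented surface of genus at least $2$. Let $\psi$ be a pseudo-Anosov mapping class and $M_\psi$ its mapping torus, which is hyperbolic by Thurston's theorem [Th]. For $X,Y\in\operatorname{Teich}(S)$, let $C(X,Y)$ be the convex core of the quasi-Fuchsian manifold $Q(X,Y)$. The main theorem of Brock and Bromberg [BB2, Theorem 1.1], proved independently by Kojima and McShane [KM], is
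$$
\sup_{n\ge 1}\,\bigl|\operatorname{vol} C(\psi^{-n}X,\psi^nX)-2n\operatorname{vol} M_\psi\bigr|<\infty. \tag{1}
$$
Those papers combine (1) with work of Schlenker to bound $\operatorname{vol}M_\psi$ in terms of the Weil–Petersson and Teichmüller translation lengths of $\psi$.

### Previous work

Both proofs of (1) rest on geometric inflexibility [Mc1, BB1]: the distortion of a quasiconformal deformation decays exponentially with depth in the convex core. The proof in [BB2] also uses volume-preserving Reimann extensions, depth estimates from the curve complex, and strong convergence of single and double iteration.

Weaker forms of (1) have other proofs. McMullen [Mc2] derived one from the double limit theorem and geometric convergence. Viaggi [Vi, Proposition 3] obtained error $o(n)$ by using model manifolds to construct closed, nearly hyperbolic manifolds and applying the Besson–Courtois–Gallot inequality to them.

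Masai and Matsuda [MM] recently proved (1) for the once-punctured torus and the four-punctured sphere, using Guéritaud's triangulations. They point out that no adequate inflexibility theorem is available when there are cusps. Rudd [Ru] reproved and improved the Weil–Petersson inequality using Perelman's work. His argument avoids quasi-Fuchsian manifolds, and so bypasses (1).

### Results

Hyperbolic manifolds are assumed complete, connected and orientable. We represent $X$ by a hyperbolic metric on $S$ and $\psi$ by a diffeomorphism, so that $\psi^kX$ is the push-forward metric. Write
$$M_\psi=(S\times\mathbb R)/\langle T\rangle,\qquad T(p,t)=(\psi(p),t+1),$$
and let $j\colon S\to M_\psi$, $j(p)=[p,0]$, be the inclusion of a fiber. The *energy* of a Lipschitz map $u$ defined on $(S,X)$ is
$$E_X(u)=\tfrac12\int_S|du|^2\,dA_X,$$
where $|du|$ is the Hilbert–Schmidt norm. If $u$ is $L$-Lipschitz, then $E_X(u)\le 2\pi|\chi(S)|L^2$.

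**Theorem A.** *For every $X\in\operatorname{Teich}(S)$ and all integers $m<n$,*
$$
\bigl|\operatorname{vol} C(\psi^mX,\psi^nX)-(n-m)\operatorname{vol} M_\psi\bigr|\le 6E_X(j)+192\pi|\chi(S)|.
$$

Taking $m=-n$ gives (1).

We deduce Theorem A from a general comparison. For homotopic maps $u_0,u_1\colon S\to N$ into a hyperbolic 3-manifold, define the *volume between them* by
$$
V(u_0,u_1)=\inf\{\operatorname{vol}(\operatorname{im}h): h \text{ is a continuous homotopy from } u_0\text{ to }u_1\}.
$$

**Theorem B.** *Let $f\colon N\to N'$ be a continuous map of hyperbolic 3-manifolds, and let $X_0,X_1$ be hyperbolic metrics on $S$. For $i=0,1$, let $u_i\colon (S,X_i)\to N$ and $u_i'\colon (S,X_i)\to N'$ be Lipschitz maps with $u_0\simeq u_1$ and $u_i'\simeq f\circ u_i$. Then*
$$
V(u_0',u_1')\le V(u_0,u_1)+3\sum_{i=0,1}\bigl(E_{X_i}(u_i)+E_{X_i}(u_i')\bigr).
$$

The slab $S\times[m,n]$ in the cyclic cover of $M_\psi$ and the core $C(\psi^mX,\psi^nX)$ are both bounded by uniformly Lipschitz images of $\psi^mX$ and $\psi^nX$. Applying Theorem B in both directions therefore gives Theorem A.

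Sections 2–4 contain the whole proof. The hyperbolization of $M_\psi$ and simultaneous uniformization are needed to state (1). Beyond these we use only calculus, mod 2 degree, the basic topology of convex cores, and Koebe's one-quarter theorem. We never use that the manifolds $Q(\psi^{-n}X,\psi^nX)$ converge.

Section 5 adds two complements. For a suitable $X$, the error in Theorem A is at most $204\pi|\chi(S)|$, independently of $\psi$. Also, Theorem A holds for all punctured surfaces of finite type. To my knowledge Theorem B, the explicit error term and these complements are new.

### Sources of the method

The barycenter method is due to Douady–Earle [DE] and Besson–Courtois–Gallot [BCG]. The Cauchy–Schwarz argument and the determinant inequality in Section 2 follow [BCG]; see also [So]. The potential $\log\cosh$ appears in [JK]. Bounding the volume of a convex core by covering it with a homotopy goes back at least to [Br].

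It is also standard to join the barycenter map to a given map by deforming the measures. The observation made here is that, along a surface, such a homotopy has volume bounded by energies alone, however far it moves points. This removes any need to compare the interior geometry of the two manifolds.

## 2. A family of barycenters

Let $\mathbb H$ be hyperbolic 3-space, with metric $g=\langle\cdot,\cdot\rangle$. Write $N=\mathbb H/\Gamma$ and $N'=\mathbb H/\Gamma'$. Lift $f$ to a map $\tilde f\colon\mathbb H\to\mathbb H$, equivariant under a homomorphism $\rho\colon\Gamma\to\Gamma'$.

**Lemma 1.** *For every $\lambda>1$ there is a smooth map $\Phi\colon\mathbb H\times\mathbb H\times[0,\pi/2]\to\mathbb H$ with the following properties.*

(a) *$\Phi(\gamma x,\rho(\gamma)x',t)=\rho(\gamma)\Phi(x,x',t)$ for all $\gamma\in\Gamma$.*

(b) *$\Phi(x,x',0)$ does not depend on $x'$, and $\Phi(x,x',\pi/2)=x'$.*

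(c) *If the domain has the product metric $G=\lambda^2g\oplus\lambda^2g\oplus3\,dt^2$, then $d\Phi$ does not increase 3-dimensional volume on any tangent 3-plane.*

*Proof.* **Barycenters.** For $z\in\mathbb H$, put $b_z(y)=\log\cosh\operatorname{dist}(y,z)$. The function $c=\cosh\operatorname{dist}(\cdot,z)$ is linear in the hyperboloid model, so it is smooth and $\nabla dc=c\,g$. Hence
$$
|db_z|=\tanh\operatorname{dist}(\cdot,z)<1,\qquad \nabla db_z=g-db_z\otimes db_z>0. \tag{2}
$$
By induction, each covariant derivative of $db_z$ is bounded independently of $z$. This justifies all differentiations under integral signs below.

Fix $o\in\mathbb H$. For a Borel probability measure $\mu$ on $\mathbb H$, set
$$B_\mu(y)=\int\bigl(b_z(y)-b_z(o)\bigr)\,d\mu(z).$$
The integrand has absolute value at most $\operatorname{dist}(y,o)$. By (2), $B_\mu$ has positive definite Hessian. It is also proper: if the ball of radius $R$ about $o$ has mass at least $2/3$, then
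$$B_\mu(y)\ge\tfrac13\operatorname{dist}(y,o)-2R-\log2.$$
So $B_\mu$ has a unique critical point $y=\operatorname{bar}(\mu)$, characterized by
$$
\int (db_z)_y\,d\mu(z)=0. \tag{3}
$$
In particular, $\operatorname{bar}$ commutes with isometries.

**Definition of $\Phi$.** Spheres of radius $R$ have area $4\pi\sinh^2R$, and $\lambda>1$. We may therefore define probability measures
$$d\nu_x(z)=c_\lambda\, e^{-2\lambda b_z(x)}\,d\!\operatorname{vol}(z),\qquad x\in\mathbb H,$$
where by homogeneity the constant $c_\lambda$ does not depend on $x$. The derivative of $\nu_x$ in the direction $v\in T_x\mathbb H$ is $-2\lambda\,db_z(v)\,\nu_x$. Rotational symmetry about $x$ and the bound $|db_z|<1$ give
$$
\int db_z(v)\,d\nu_x(z)=0,\qquad \int db_z(v)^2\,d\nu_x(z)\le\frac{|v|^2}{3}. \tag{4}
$$
Define
$$
\mu_{x,x',t}=\cos^2t\;\tilde f_*\nu_x+\sin^2t\;\nu_{x'},\qquad \Phi(x,x',t)=\operatorname{bar}(\mu_{x,x',t}).
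$$
The implicit function theorem, applied to (3), shows that $\Phi$ is smooth. No derivative of $\tilde f$ is involved. Property (a) follows from equivariance. The first identity in (4) says that $\operatorname{bar}(\nu_{x'})=x'$, which gives (b).

**The derivative.** Fix $(x,x',t)$, and write $\mu=\mu_{x,x',t}$ and $y=\operatorname{bar}(\mu)$. Define a symmetric operator $A$ on $T_y\mathbb H$ by
$$\langle Aw,w\rangle=\int db_z(w)^2\,d\mu(z).$$
By (2), $A\ge0$, $\operatorname{tr}A<1$, and the Hessian of $B_\mu$ at $y$ is $I-A$.

Fix $w\in T_y\mathbb H$ and put $\phi(z)=db_z(w)$. Differentiating (3) in the direction $\xi=(v,v',\tau)$ gives
$$
\begin{aligned}
\langle(I-A)\,d\Phi(\xi),w\rangle
={}&2\int\cos t\;\phi(\tilde f(z))\,\bigl[\lambda\cos t\;db_z(v)+\tau\sin t\bigr]\,d\nu_x(z)\\
&+2\int\sin t\;\phi(z)\,\bigl[\lambda\sin t\;db_z(v')-\tau\cos t\bigr]\,d\nu_{x'}(z).
\end{aligned}
$$
Apply Cauchy–Schwarz in $L^2(\nu_x)\oplus L^2(\nu_{x'})$. The pair $(\cos t\;\phi\circ\tilde f,\ \sin t\;\phi)$ has squared norm $\int\phi^2d\mu=\langle Aw,w\rangle$. By (4), the pair of bracketed functions has squared norm at most
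$$\tfrac{\lambda^2}{3}\bigl(|v|^2+|v'|^2\bigr)+\tau^2=\tfrac13|\xi|_G^2.$$
Therefore
$$
\bigl|\langle(I-A)\,d\Phi(\xi),w\rangle\bigr|\le\frac{2}{\sqrt3}\,\langle Aw,w\rangle^{1/2}\,|\xi|_G. \tag{5}
$$

**The determinant.** Let $e_1,e_2,e_3$ be an orthonormal eigenbasis of $A$, with eigenvalues $a_1,a_2,a_3$. Let $\xi_1,\xi_2,\xi_3$ be $G$-orthonormal. By (5) with $w=e_i$, the $i$-th row of the matrix $\bigl(\langle d\Phi(\xi_k),e_i\rangle\bigr)_{i,k}$ has length at most
$$\frac{2}{\sqrt3}\cdot\frac{\sqrt{a_i}}{1-a_i}.$$
By Hadamard's inequality, (c) follows once we show that
$$
(1-a_1)(1-a_2)(1-a_3)\ge\frac{8}{3\sqrt3}\sqrt{a_1a_2a_3}.
$$
Increasing $a_1$ only makes this harder, so we may assume $a_1+a_2+a_3=1$. Put $\sigma_2=a_1a_2+a_2a_3+a_3a_1$ and $\sigma_3=a_1a_2a_3$. The arithmetic–geometric mean inequality gives $\sigma_2\ge9\sigma_3$ and $\sigma_2^2\ge3\sigma_3$. So the left side equals
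$$\sigma_2-\sigma_3\ge\tfrac89\sigma_2\ge\tfrac89\sqrt{3\sigma_3}=\tfrac{8}{3\sqrt3}\sqrt{\sigma_3}.\qquad\blacksquare$$

## 3. Proof of Theorem B

Fix $\lambda>1$ and take $\Phi$ from Lemma 1. By (a) and (b), the map $x\mapsto\Phi(x,x',0)$ descends to a smooth map $F\colon N\to N'$. By (c), $|\operatorname{Jac}F|\le\lambda^3$. If $h$ is a homotopy from $u_0$ to $u_1$, then $F\circ h$ is a homotopy from $F\circ u_0$ to $F\circ u_1$. The area formula for $F$ on the set $\operatorname{im}h$ gives
$$
\operatorname{vol}(\operatorname{im}(F\circ h))\le\lambda^3\operatorname{vol}(\operatorname{im}h). \tag{6}
$$

Next we join $F\circ u_i$ to $u_i'$. Choose a lift $\tilde u_i\colon\tilde S\to\mathbb H$, equivariant under a homomorphism $\theta_i\colon\pi_1S\to\Gamma$. Lift a homotopy from $f\circ u_i$ to $u_i'$, starting at $\tilde f\circ\tilde u_i$. It ends at a lift $\tilde u_i'$ of $u_i'$ that is equivariant under $\rho\circ\theta_i$. By (a) and (b), the map
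$$(p,t)\longmapsto\Phi\bigl(\tilde u_i(p),\tilde u_i'(p),t\bigr)$$
descends to a locally Lipschitz homotopy $k_i\colon S\times[0,\pi/2]\to N'$ from $F\circ u_i$ to $u_i'$.

Give $S\times[0,\pi/2]$ the metric $X_i\oplus dt^2$. By (c), almost everywhere
$$
|\operatorname{Jac}k_i|\le\sqrt3\,\lambda^2\sqrt{\det\nolimits_{X_i}\bigl(u_i^*g+(u_i')^*g\bigr)}\le\sqrt3\,\lambda^2\,\frac{|du_i|^2+|du_i'|^2}{2}.
$$
Since $\sqrt3\,\pi/2<3$, the area formula gives
$$
\operatorname{vol}(\operatorname{im}k_i)\le3\lambda^2\bigl(E_{X_i}(u_i)+E_{X_i}(u_i')\bigr). \tag{7}
$$

The reverse of $k_0$, followed by $F\circ h$ and then $k_1$, is a homotopy from $u_0'$ to $u_1'$. By (6) and (7),
$$V(u_0',u_1')\le\lambda^3\operatorname{vol}(\operatorname{im}h)+3\lambda^2\sum_{i=0,1}\bigl(E_{X_i}(u_i)+E_{X_i}(u_i')\bigr).$$
Let $\lambda\to1$ and take the infimum over $h$. $\blacksquare$

## 4. Proof of Theorem A

**Lemma 2.** *Let $N$ be a noncompact hyperbolic 3-manifold and $W\subset N$ a submanifold homeomorphic to $S\times[0,1]$. Let $u_0,u_1$ be Lipschitz maps that are homotopy equivalences from $S$ onto the two components of $\partial W$, and that are homotopic in $W$. Then $V(u_0,u_1)=\operatorname{vol}W$.*

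*Proof.* A homotopy in $W$ shows that $V(u_0,u_1)\le\operatorname{vol}W$.

Let $h$ be any homotopy from $u_0$ to $u_1$ in $N$. Then $h$ and $W$ define classes in $H_3(N,\partial W;\mathbb Z/2)$ with the same boundary $[\partial W]$. Since $H_3(N;\mathbb Z/2)=0$, the two classes are equal. So $h$ has odd degree over every interior point of $W$, and its image contains the interior of $W$. Finally, $\partial W$ has volume zero because it is a Lipschitz image of two surfaces. $\blacksquare$

We recall the standard description of the convex core $C=C(X_0,X_1)$ of $Q=Q(X_0,X_1)$; see [EM, BC]. It is the quotient of the convex hull $K\subset\mathbb H$ of the limit set $\Lambda$. The complement of $\Lambda$ in the sphere at infinity consists of two simply connected domains $\Omega_0,\Omega_1$. With their Poincaré metrics, these cover $(S,X_0)$ and $(S,X_1)$.

The *nearest point retraction* sends $\zeta\in\Omega_i$ to the point $r(\zeta)$ where a growing horoball centered at $\zeta$ first touches $K$. It descends to maps $r_i\colon(S,X_i)\to C\subset Q$. These are homotopy equivalences, and they are homotopic to each other in $C$. If $Q$ is not Fuchsian, then $C\cong S\times[0,1]$, and $r_0,r_1$ are homotopy equivalences onto the two components of $\partial C$.

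The next bound is due to Epstein and Marden [EM]; the sharp constant is $2$ [EMM]. We include a proof for completeness.

**Lemma 3.** *The maps $r_i\colon(S,X_i)\to Q$ are $4$-Lipschitz.*

*Proof.* Let $\zeta,\zeta'\in\Omega_i$, and put $p=r(\zeta)$, $q=r(\zeta')$ and $\ell=\operatorname{dist}(p,q)$. Suppose $\ell>0$. The segment $[p,q]$ lies in $K$, so it enters neither of the two open horoballs. Hence the angles $\angle_p(\zeta,q)$ and $\angle_q(\zeta',p)$ are at least $\pi/2$.

In the Klein model with $p=0$ and $q=(0,0,\tanh\ell)$, this says that the third coordinate of $\zeta$ is at most $0$ and that of $\zeta'$ is at least $\tanh\ell$. So the chordal distance from $\zeta$ to $\zeta'$ in the visual sphere of $p$ is at least $\tanh\ell$.

Now use the upper half-space model with $\infty\in\Lambda$. Let $p_3$ be the height of $p$, and let $\delta$ be the Euclidean distance from $\zeta$ to $\Lambda$. The open half-ball of radius $\delta$ about $\zeta$ misses $K$, so $|p-\zeta|\ge\delta$. Also $|p-\zeta'|\ge p_3$. The formula for chordal distance gives
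$$\tanh\ell\le\frac{2p_3\,|\zeta-\zeta'|}{|p-\zeta|\,|p-\zeta'|}\le\frac{2|\zeta-\zeta'|}{\delta}.$$
By Koebe's one-quarter theorem, the Poincaré density of $\Omega_i$ at $\zeta$ is at least $1/(2\delta)$. Letting $\zeta'\to\zeta$ shows that the pointwise Lipschitz constant of $r$ is everywhere at most $4$. $\blacksquare$

**Proof of Theorem A.** Put $X_0=\psi^mX$ and $X_1=\psi^nX$. Let $N=S\times\mathbb R$, with the hyperbolic metric lifted from $M_\psi$, and let $j_k(p)=(p,k)$. The slab $S\times[m,n]$ consists of $n-m$ fundamental domains for $T$. Moreover $j_k=T^k\circ j_0\circ\psi^{-k}$, and both $T^k$ and $\psi^{-k}\colon(S,\psi^kX)\to(S,X)$ are isometries. With Lemma 2 this gives
$$
V(j_m,j_n)=(n-m)\operatorname{vol}M_\psi,\qquad E_{X_0}(j_m)=E_{X_1}(j_n)=E_X(j).
$$

A pseudo-Anosov map has no periodic point in Teichmüller space, so $Q=Q(X_0,X_1)$ is not Fuchsian. By Lemmas 2 and 3,
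$$
V(r_0,r_1)=\operatorname{vol}C(X_0,X_1),\qquad E_{X_i}(r_i)\le32\pi|\chi(S)|.
$$

The map $f\colon N\to Q$ given by $f(p,t)=r_0(p)$ is a homotopy equivalence with $f\circ j_m=r_0$ and $f\circ j_n\simeq r_1$. Applying Theorem B to $f$ and to a homotopy inverse of $f$ yields
$$
|V(r_0,r_1)-V(j_m,j_n)|\le3\bigl(2E_X(j)+64\pi|\chi(S)|\bigr).
$$
This is Theorem A, and (1) follows. $\blacksquare$

## 5. Complements

Nothing in this section is needed for (1).

### 5.1. An error independent of $\psi$

**Corollary C.** *For every pseudo-Anosov map $\psi$ of a closed surface $S$, there is $X\in\operatorname{Teich}(S)$ such that for all $n\ge1$,*
$$\bigl|\operatorname{vol}C(X,\psi^nX)-n\operatorname{vol}M_\psi\bigr|\le204\pi|\chi(S)|.$$

*Proof.* A nonseparating, two-sided, closed incompressible surface in a closed hyperbolic 3-manifold is isotopic to an embedded minimal surface. (Existence of a least area representative is due to [SY], embeddedness to [FHS], and the isotopy to [Wa].) We may therefore choose the fibration so that $j$ is minimal.

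The induced metric has curvature at most $-1$ by the Gauss equation, so its area is at most $2\pi|\chi(S)|$. Let $X$ be the hyperbolic metric in its conformal class. Then $E_X(j)$ equals that area, and Theorem A gives the claim. $\blacksquare$

### 5.2. Punctured surfaces

Now let $S$ be a closed oriented surface with finitely many points removed, with $\chi(S)<0$. Hyperbolic metrics on $S$ are complete and of finite area. The manifold $M_\psi$ has finite volume [Th]. Loops around the punctures are parabolic both in $M_\psi$ and in $Q(X_0,X_1)$.

We choose the fibration to be standard in the cusps. Represent $\psi$ by a diffeomorphism that permutes small cusp neighborhoods of $X$ isometrically. Each end of the mapping torus is then a product $\mathbb T^2\times[0,\infty)$, whose second coordinate $s$ is depth in the cusps of $X$. Identify the mapping torus with the hyperbolic manifold so that the metric on each such end is $e^{-2s}g_{\rm flat}+ds^2$. Then $j\colon(S,X)\to M_\psi$ is Lipschitz, so $E_X(j)<\infty$.

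**Theorem D.** *With these conventions, Theorem A, and hence (1), holds for punctured surfaces.*

The only new point is that homotopies must go out the cusps. The following lemma ensures this. We keep the notation of Section 2.

**Lemma 4.** *Let $\gamma\in\Gamma$ have $\rho(\gamma)$ parabolic, and let $0<\varepsilon\le1/(16\lambda)$. If $\operatorname{dist}(x,\gamma x)\le\varepsilon$ and $\operatorname{dist}(x',\rho(\gamma)x')\le\varepsilon$, then $y=\Phi(x,x',t)$ satisfies*
$$\operatorname{dist}(y,\rho(\gamma)y)\le8\pi\lambda\varepsilon.$$
*For $t=0$, the hypothesis on $x'$ is unnecessary.*

*Proof.* Put $\eta=2\lambda\varepsilon\le1/8$ and $\mu=\mu_{x,x',t}$. Each $b_z$ is $1$-Lipschitz, so $\nu_{\gamma x}\ge e^{-\eta}\nu_x$ and $\nu_{\rho(\gamma)x'}\ge e^{-\eta}\nu_{x'}$. Hence
$$\rho(\gamma)_*\mu=\mu_{\gamma x,\rho(\gamma)x',t}\ge(1-\eta)\mu. \tag{8}$$
When $t=0$, the point $x'$ plays no role in (8).

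Choose upper half-space coordinates in which $y=(0,0,1)$ and $\rho(\gamma)$ is translation by $(\ell,0,0)$, with $\ell>0$. Applying (8) to the set $\{z_1<c\}$ shows that every slab $\{c-\ell\le z_1<c\}$ has $\mu$-mass at most $\eta$.

In these coordinates,
$$b_z(0,0,y_3)=\log\frac{|z|^2+y_3^2}{2z_3y_3}.$$
So the vertical component of (3) reads $\int(1+|z|^2)^{-1}d\mu(z)=1/2$. Summing over slabs, we get
$$
\frac12\le2\eta\sum_{k\ge0}\frac1{1+k^2\ell^2}\le2\eta+\frac{\pi\eta}{\ell}\le\frac14+\frac{\pi\eta}{\ell}.
$$
Thus $\operatorname{dist}(y,\rho(\gamma)y)\le\ell\le4\pi\eta$. $\blacksquare$

*Proof of Theorem D.* For each puncture, choose a punctured disk neighborhood $U$, a component $\tilde U\subset\tilde S$ of its preimage, and a generator $\alpha$ of the stabilizer of $\tilde U$. Let $h$ be a homotopy of maps from $S$ to a hyperbolic 3-manifold, with lift $\tilde h$. The function
$$\operatorname{dist}\bigl(\tilde h(p,t),\tilde h(\alpha p,t)\bigr),\qquad p\in\tilde U,$$
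descends to $U\times[0,1]$. Call $h$ *cuspidal* if this function tends to $0$ at each puncture, uniformly in $t$. A $\pi_1$-injective cuspidal homotopy is proper, because the injectivity radius at $h(p,t)$ tends to $0$ at the punctures.

Redefine $V$ using only cuspidal homotopies. We check each step of the proof of Theorem A for the pairs $(j_m,j_n)$ and $(r_0,r_1)$.

*Energies.* Lemma 3 and the computation of the energies are unchanged.

*The comparison.* The maps $j_m,j_n,r_0,r_1$ are Lipschitz, so their displacement functions tend to $0$ at the punctures. Peripheral elements are parabolic in both manifolds. By Lemma 4, the homotopies $k_0,k_1$ of Section 3 are cuspidal, and $F\circ h$ is cuspidal whenever $h$ is. Estimates (6) and (7) are unchanged. So the inequality of Theorem B holds in both directions.

*The bound $V\le\operatorname{vol}W$.* Here $W$ is the slab or the convex core. The inclusion of $S\times[m,n]$ is cuspidal, by our choice of fibration. The geodesic homotopy between equivariant lifts of $r_0$ and $r_1$ stays in the convex hull. It is cuspidal because displacement functions of isometries are convex.

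*The bound $V\ge\operatorname{vol}W$.* Let $N$ denote either ambient manifold. In both cases $W$ is closed in $N$, and the two maps are proper homotopy equivalences onto the components of $\partial W$; for the convex core see [EM, BC]. A cuspidal homotopy $h$ between them is proper. It therefore defines a class in the locally finite homology group $H_3^{\rm lf}(N,\partial W;\mathbb Z/2)$ with the same boundary as $[W]$.

Since $H_3^{\rm lf}(N;\mathbb Z/2)=\{0,[N]\}$, this class is $[W]$ or $[W]+[N]$. In the first case, $h$ covers the interior of $W$. In the second, it covers $N\setminus W$, which has infinite volume. Either way, $\operatorname{vol}(\operatorname{im}h)\ge\operatorname{vol}W$.

The proof of Theorem A now applies word for word. $\blacksquare$
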